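\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\par\bigskip\noindent{\bf\large #1}\par\nopagebreak\medskip}
\newenvironment{proof}{\par\noindent{\it Proof: }}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A short proof of the conformal de Rham and Hiepko theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small Tojeiro characterized the orthogonal nets along which a Riemannian metric is locally conformal to a warped or a Riemannian product with any number of factors. We give a short proof that needs only the Frobenius theorem and one lemma on coordinate vector fields. It yields necessity and sufficiency together, holds in any signature, and gives the conformal factor explicitly. As an application, we remove simple connectedness from the corresponding result on product manifolds.}

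\heading{\S 1. Introduction.}

Whether a metric breaks up into metrics in fewer variables can often be read from the geometry of a family of foliations. The model is de Rham's theorem \cite{Rh}, by which an orthogonal splitting of the tangent bundle into parallel subbundles comes locally from a Riemannian product. Hiepko \cite{hi} found the counterpart for warped products, and Reckziegel and Schaaf \cite{rs} provided a common language for results of this kind.

In that language, an {\it orthogonal net\/} on a Riemannian manifold $M$ is a family $\E=(E_i)_{i=0,\ldots,k}$ of mutually orthogonal integrable subbundles whose sum is $TM$. The tangent spaces to the factors of a product $\Pi_{i=0}^kM_i$ form its {\it product net\/}. A {\it local product representation\/} of $\E$ is a diffeomorphism of such a product onto an open subset of $M$ that carries the product net to $\E$.

Tojeiro \cite{to} determined when $\E$ has local product representations that are conformal with respect to a warped or a Riemannian product metric. The subbundles and their complements must be umbilical, and their mean curvature normals must satisfy a first order equation. His proof starts from the theory of twisted product nets in \cite{mrs}. The ratios of the twist functions then have to be factored. This is done by showing that a certain component of a gradient is again a gradient, through a computation in three cases and the Poincar\'e lemma. Necessity takes a separate computation.

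Several later papers treat products of two factors. Belgun and Moroianu \cite{bm} attach a Weyl connection to a metric $e^{2u}g_0+e^{2v}g_1$, and Moroianu and Pilca \cite{mp} note that it is closed exactly when the mixed derivatives of $u-v$ vanish. Angulo-Ardoy, Faraco and Guijarro (\cite{afg}, Theorem 2.4) show that two complementary orthogonal umbilical subbundles come locally from a metric conformal to a product if and only if the sum of their mean curvature normals is locally a gradient. Tojeiro's equation is only the mixed part of that condition. Another two-factor criterion is Theorem 5.20 of \cite{cgs}. For several factors, Chion and Tojeiro (\cite{ct}, Theorem 19) characterize the larger class of metrics conformal to a polar metric. We know of no proof of the warped case with arbitrarily many factors other than the original one.

Here we prove the full theorem by writing the metric in coordinates adapted to the net and dividing each diagonal block by its first entry. Each umbilicity hypothesis then says that some of the resulting functions do not involve some of the variables. The equation on the mean curvature normals says that the mixed derivatives of one explicit function vanish. These translations are equivalences, and the decomposition can be read off from them. No decomposition theorem is quoted, no connections are compared, and no form has to be shown closed.

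The ingredients have a history. Passing through ratios of scale factors is the plan of \cite{to}, and Lemma \ref{le:chart} combines an observation from Lemma 5 there with the criterion of \cite{rs}. Part $(i)$ of Lemma \ref{le:key} is a form of the classical description of umbilical coordinate foliations (\cite{ya}, \cite{pr}). The mixed derivative test is classical for surfaces and, as just mentioned, known for two factors. Our contribution is the normalization and the direct evaluation of Tojeiro's equation in part $(ii)$ of that lemma, which together reduce the general case to this test. The whole proof consists of Lemmas \ref{le:chart} and \ref{le:key} and Proposition \ref{pr:box}. It applies equally to indefinite metrics.

\heading{\S 2. Umbilical subbundles in coordinates.}

We write $g=\ip{\;}{\;}$ for the metric and $\nabla$ for its Levi-Civita connection. The members of a net have positive ranks $n_i$, and $k\geq1$. A subbundle $F$ of $TM$ is {\it umbilical\/}, with {\it mean curvature normal\/} $H\in\Gamma(F^\perp)$, if
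\begin{equation}\label{eq:umb}
\ip{\nabla_XY}{Z}=\ip{X}{Y}\ip{H}{Z}\quad\mbox{for all }X,Y\in\Gamma(F),\ Z\in\Gamma(F^\perp).
\end{equation}
Both sides are tensorial. The right side is symmetric in $X$ and $Y$, so an umbilical subbundle is integrable.

By a {\it box\/} we mean a product $\Pi_{i=0}^kB_i$ of open balls $B_i\subset\R^{n_i}$ centered at the origin. Its points are written $(x_0,\ldots,x_k)$, with $x_i\in B_i$.

\begin{lemma}\label{le:chart}
If $\E=(E_i)_{i=0,\ldots,k}$ is an orthogonal net and $E_1^\perp,\ldots,E_k^\perp$ are umbilical, then every point lies in the image of a local product representation of $\E$ defined on a box.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be sections of $E_i,E_j,E_0$, where $i,j\geq1$ and $i\neq j$. Since $X$ and $Z$ are orthogonal sections of the umbilical subbundle $E_j^\perp$, we have $\ip{\nabla_XY}{Z}=-\ip{Y}{\nabla_XZ}=0$. Likewise $\ip{\nabla_YX}{Z}=0$, so $[X,Y]\perp E_0$. As each $E_i$ is integrable, so is $E_0^\perp$.

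The Frobenius theorem now gives, near the given point, submersions $x_i$ into $\R^{n_i}$ with $\ker dx_i=E_i^\perp$ for $0\leq i\leq k$. These kernels have zero intersection, so $(x_0,\ldots,x_k)$ is a chart near the point, and $E_i=\bigcap_{j\neq i}\ker dx_j$. Translate the chart and restrict its inverse to a box.
\end{proof}

\begin{lemma}\label{le:key}
Suppose that each coordinate field of a chart lies in $F$ or in $F^\perp$. Let $X,Y$ range over the coordinate fields in $F$, and $Z$ over those in $F^\perp$. Fix coordinate fields $T$ in $F$ and $S$ in $F^\perp$, and put $u=\log|T|$, $v=\log|S|$.
\begin{itemize}
\item[$(i)$] $F$ is umbilical if and only if $Z\big(e^{-2u}\ip{X}{Y}\big)=0$ for all $X,Y,Z$. Its mean curvature normal is then given by $\ip{H}{Z}=-Zu$.
\item[$(ii)$] If $F$ and $F^\perp$ are umbilical, with mean curvature normals $H$ and $\eta$, then
$$
\ip{\nabla_Z\eta}{X}=(Zu)(Xv)-ZXv,\qquad \ip{\nabla_XH}{Z}=(Zu)(Xv)-XZu.
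$$
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Coordinate fields commute and $Z$ is orthogonal to $X$ and $Y$, so the Koszul formula gives $2\ip{\nabla_XY}{Z}=-Z\ip{X}{Y}$. Thus (\ref{eq:umb}) reads
$$
Z\ip{X}{Y}=-2\ip{H}{Z}\ip{X}{Y}.
$$
Taking $X=Y=T$ forces $\ip{H}{Z}=-Zu$. With this $H$, the equation is $Z\big(e^{-2u}\ip{X}{Y}\big)=0$.

$(ii)$ By $(i)$ applied to $F^\perp$ we have $\ip{\eta}{X}=-Xv$. Since $\eta$ is a section of $F$, equation (\ref{eq:umb}) gives
$$
-\ip{\eta}{\nabla_ZX}=-\ip{\eta}{\nabla_XZ}=\ip{\nabla_X\eta}{Z}=\ip{X}{\eta}\ip{H}{Z}=(Xv)(Zu).
$$
Adding $Z\ip{\eta}{X}=-ZXv$ yields the first formula. The second follows by exchanging $F$ and $F^\perp$.
\end{proof}

\heading{\S 3. The conformal theorems of de Rham and Hiepko.}

A {\it warped product metric\/} on $\Pi_{i=0}^kM_i$ is one of the form $h_0+\sum_{i=1}^k\rho_i^2h_i$, where $h_i$ is a metric on $M_i$ and the $\rho_i$ are positive smooth functions on $M_0$. Pull-backs by the projections are omitted from the notation. The case $\rho_1=\cdots=\rho_k=1$ is a {\it Riemannian product metric\/}.

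Following \cite{to}, we call an orthogonal net a {\it $CWP$-net\/} if, for $1\leq i\leq k$, the subbundles $E_i$ and $E_i^\perp$ are umbilical and their mean curvature normals $H_i$ and $\eta_i$ satisfy
\begin{equation}\label{eq:cwp}
\ip{\nabla_Z\eta_i}{X}=\ip{\nabla_XH_i}{Z}\quad\mbox{for all }X\in E_i,\ Z\in E_i^\perp.
\end{equation}
A {\it $CP$-net\/} is a $CWP$-net for which $E_0^\perp$ is umbilical as well.

\begin{proposition}\label{pr:box}
Let $g$ be a metric on a box for which the product net $\E$ is orthogonal. Then $\E$ is a $CWP$-net (resp., $CP$-net) if and only if $g$ is conformal to a warped (resp., Riemannian) product metric.
\end{proposition}

\begin{proof}
For $0\leq j\leq k$, let $T_j$ be the first coordinate field in $E_j$, and set
$$
u_j=\log|T_j|,\qquad g_j=e^{-2u_j}g|_{E_j},\qquad f_j=u_j-u_0.
$$
So $g_j$ is the $j$-th block of $g$ divided by its first entry, and by definition
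\begin{equation}\label{eq:g}
g=e^{2u_0}\Big(g_0+\sum_{i=1}^ke^{2f_i}g_i\Big).
\end{equation}
Because $g_j$ has first entry $1$, the block $e^{2f_j}g_j$ is independent of a variable exactly when $f_j$ and $g_j$ both are. Hence, for $i\geq1$, Lemma \ref{le:key} with $T_i$ chosen in $E_i$ and $T_0$ chosen in $E_i^\perp$ says the following.
\begin{itemize}
\item[$(a)$] $E_i$ is umbilical if and only if $g_i$ depends only on $x_i$.
\item[$(b)$] $E_i^\perp$ is umbilical if and only if $g_j$ and $f_j$ are independent of $x_i$ for all $j\neq i$.
\item[$(c)$] When both are umbilical, (\ref{eq:cwp}) holds if and only if $XZf_i=0$ for all coordinate fields $X$ in $E_i$ and $Z$ in $E_i^\perp$.
\end{itemize}
Taken for all $i\geq1$, the conditions in $(a)$ and $(b)$ mean that $g_j=g_j(x_j)$ and $f_j=f_j(x_0,x_j)$. The one in $(c)$ then means that $f_i(x_0,x_i)-f_i(0,x_i)$ is a function $a_i$ of $x_0$ alone. Therefore $\E$ is a $CWP$-net if and only if
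\begin{equation}\label{eq:sep}
g_j=g_j(x_j)\quad(0\leq j\leq k),\qquad f_i=a_i(x_0)+b_i(x_i)\quad(1\leq i\leq k),
\end{equation}
where we normalize $a_i(0)=0$. Given (\ref{eq:sep}), Lemma \ref{le:key}-$(i)$ with $T_1$ chosen in $E_0^\perp$ shows that $E_0^\perp$ is umbilical if and only if every $f_i-f_1$, $i\geq 1$, is independent of $x_0$. This means that $a_1=\cdots=a_k$.

For a $CWP$-net, (\ref{eq:g}) thus becomes
\begin{equation}\label{eq:warp}
g=e^{2u_0}\Big(g_0+\sum_{i=1}^ke^{2a_i}\,(e^{2b_i}g_i)\Big),
\end{equation}
and the large parenthesis is a warped product metric. For a $CP$-net it becomes
\begin{equation}\label{eq:prod}
g=e^{2(u_0+a_1)}\Big(e^{-2a_1}g_0+\sum_{i=1}^ke^{2b_i}g_i\Big),
\end{equation}
and the parenthesis is a Riemannian product metric.

Conversely, let $g=\varphi^2(h_0+\sum\rho_i^2h_i)$ and put $c_j(x_j)=\frac12\log|h_j(T_j,T_j)|$. Then $g_j=e^{-2c_j}h_j$ and $f_i=(\log\rho_i-c_0)+c_i$, so (\ref{eq:sep}) holds. If all $\rho_i=1$, then also $f_i-f_1=c_i-c_1$ is independent of $x_0$.
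\end{proof}

This gives Theorem 12 of \cite{to}, together with its converse.

\begin{theorem}\label{th:main}
An orthogonal net $\E=(E_i)_{i=0,\ldots,k}$ on a Riemannian manifold $M$ is a $CWP$-net (resp., $CP$-net) if and only if every point of $M$ lies in the image of a local product representation $\psi\colon\Pi_{i=0}^kM_i\to U\subset M$ of $\E$ that is conformal with respect to a warped (resp., Riemannian) product metric on $\Pi_{i=0}^kM_i$.
\end{theorem}

\begin{proof}
For a $CWP$-net or a $CP$-net, take $\psi$ from Lemma \ref{le:chart} and apply Proposition \ref{pr:box} to $\psi^*g$. For the converse, restrict $\psi$ to a product of coordinate balls and apply the same proposition.
\end{proof}

\begin{remarks}\label{re:main}{\em
$(i)$ Theorem \ref{th:main} holds for pseudo-Riemannian metrics, as is also asserted in \cite{to}. Each $E_j$ is nondegenerate, being an orthogonal summand of $TM$. After a linear change of $x_j$ and a shrinking of the box, $T_j$ is therefore nowhere null. Put $|T_j|=|\ip{T_j}{T_j}|^{1/2}$. The first entry of $g_j$ is then $\pm1$, and nothing else changes.

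$(ii)$ Subbundles of rank zero may be allowed. Those with $i\geq1$ are simply discarded. If $E_0=0$, a $CWP$-net is a $CP$-net once $E_1$ is given the role of $E_0$. The case of a single subbundle is trivial.

$(iii)$ By (\ref{eq:warp}), the conformal factor for a $CWP$-net can be taken to be the length of any coordinate field tangent to $E_0$. For a surface with metric $E\,ds^2+G\,dt^2$, statement $(c)$ is the classical test $\partial_s\partial_t\log(E/G)=0$ for an isothermic net.}
\end{remarks}

\heading{\S 4. Related decomposition results.}

Our first application is Proposition 11 of \cite{to}, freed from the assumption that the manifold is simply connected.

\begin{corollary}\label{co:global}
Let $g$ be a metric on a product $M=\Pi_{i=0}^kM_i$ of connected manifolds. The product net is a $CWP$-net (resp., $CP$-net) if and only if $g$ is conformal on all of $M$ to a warped (resp., Riemannian) product metric.
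\end{corollary}

\begin{proof}
The ``if'' part follows from Theorem \ref{th:main}. For the other part, choose any Riemannian metrics $\gamma_j$ on $M_j$, and define on all of $M$
$$
\hat u_j=\frac{1}{2n_j}\log\Big|\frac{\det g|_{E_j}}{\det\gamma_j}\Big|,\qquad
\hat g_j=e^{-2\hat u_j}g|_{E_j},\qquad \hat f_j=\hat u_j-\hat u_0.
$$
On a box, $\hat u_j-u_j$ depends only on $x_j$, because $g_j$ does. So $\hat g_j$ and $\hat f_i$ satisfy (\ref{eq:sep}) locally, and for a $CP$-net $\hat f_i-\hat f_1$ is locally independent of $x_0$.

The factors being connected, $\hat g_j$ is a metric on $M_j$ and $\hat f_i$ is a function on $M_0\times M_i$ whose differential in $x_i$ is independent of $x_0$. Fix $o\in M_0$. Then $a_i=\hat f_i(x_0,x_i)-\hat f_i(o,x_i)$ is a function on $M_0$, and for a $CP$-net $a_i=a_1$. With $b_i=\hat f_i(o,\cdot\,)$ and with hats on $u_0$ and $g_j$, formula (\ref{eq:warp}) (resp., (\ref{eq:prod})) holds on $M$.
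\end{proof}

An umbilical subbundle $F$ is {\it spherical\/} if $\ip{\nabla_XH}{Z}=0$ for $X\in F$ and $Z\in F^\perp$, and {\it totally geodesic\/} if $H=0$. The next statement is Theorem 16 of \cite{to}.

\begin{corollary}\label{co:sph}
Let $\E$ be an orthogonal net with $E_i$ and $E_i^\perp$ spherical for $1\leq i\leq k$. Then around each point there is a local product representation in which
$$
g=\varphi^2\Big(h_0+\sum_{i=1}^k\rho_i^2h_i\Big),\qquad
\varphi^{-1}=\phi_0(x_0)+\sum_{i=1}^k\rho_i(x_0)\,\phi_i(x_i).
$$
If $E_0^\perp$ is also spherical, one can take all $\rho_i=1$.
\end{corollary}

\begin{proof}
Both sides of (\ref{eq:cwp}) vanish, so $g$ has the stated form on a box, with all $\rho_i=1$ in the second case. Now $u_0-\log\varphi$ depends only on $x_0$, and $u_i-\log(\varphi\rho_i)$ only on $x_i$. For coordinate fields $X$ in $E_i$ and $Z$ in $E_i^\perp$, Lemma \ref{le:key}-$(ii)$ and $X\rho_i=0$ give
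$$
0=\ip{\nabla_Z\eta_i}{X}=\big(Z\log(\varphi\rho_i)\big)(X\log\varphi)-ZX\log\varphi
=\varphi\rho_i\,ZX\Big(\frac{1}{\varphi\rho_i}\Big).
$$
Hence $(\varphi\rho_i)^{-1}-\phi_i$ is independent of $x_i$ for some function $\phi_i(x_i)$. It follows that $\varphi^{-1}-\sum_{i\geq1}\rho_i\phi_i$ depends only on $x_0$.
\end{proof}

\begin{remark}{\em
The local theorems of Hiepko and de Rham, which were not used above, also follow. Suppose that $E_i$ is spherical and $E_i^\perp$ is totally geodesic for $1\leq i\leq k$. Then (\ref{eq:cwp}) holds, and by Lemma \ref{le:key}-$(i)$ the vanishing of all $\eta_i$ means that $u_0$ depends only on $x_0$. So (\ref{eq:warp}) is itself a warped product metric. If the $E_i$ are totally geodesic too, then each $u_i$ depends only on $x_i$, and $g=\sum_{j=0}^k e^{2u_j}g_j$ is a Riemannian product metric.}
\end{remark}

\end{document}
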